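\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\NH}{\mathrm{NH}^-}
\newcommand{\Pol}{\mathrm{Pol}^-}
\newcommand{\La}{\Lambda^-}
\newcommand{\pair}[2]{\langle #1,\alpha_{#2}^\vee\rangle}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

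\begin{document}

\title{Spin nilHecke algebras and odd characters of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct odd Demazure operators and spin nilHecke algebras in every symmetrizable type, including the five exceptional types. They act on a sign twist of the group ring of a weight lattice. In type A we recover the odd nilHecke algebra with its variables inverted, and in exceptional types we show that skew polynomials cannot be used instead. The analogues of the odd symmetric polynomials are the invariants of a birational action of the Weyl group. In finite type they have a basis of odd characters, for which we prove Demazure, Weyl and Littlewood--Richardson formulas, and the spin nilHecke algebra is a matrix algebra over them, already over $\Z$. Finally, we identify this noncommutative ring of invariants with the Witt ring of Hermitian modules over the quantum group at an imaginary parameter. In particular, odd Schur polynomials are signature characters.
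\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Many structures attached to the symmetric group have an odd, or spin, counterpart, which agrees with the original modulo $2$. The polynomial ring is replaced by the skew-polynomial ring $\Pol_n$, in which distinct variables $x_1,\dots,x_n$ anticommute. Wang \cite{Wa09} defined the spin Hecke algebra of type A on this basis. Its nil version, studied in \cite{EKL14,KKT16}, underlies the odd categorification of quantum groups.

\subsection{The odd/spin results in classical types}

Ellis, Khovanov and Lauda \cite{EKL14} defined the odd symmetric polynomials as the joint kernel of odd Demazure operators on $\Pol_n$. They proved that the odd nilHecke algebra is a matrix algebra over this noncommutative ring. The ring has a basis of odd Schur polynomials \cite{EK12,EKL14}. Ellis \cite{El13} expressed these as signed sums over tableaux and found a signed Littlewood--Richardson rule. Lauda and Russell \cite{LR14} characterized the ring by an action of the Hecke algebra at parameter $-1$.

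Spin Hecke algebras of types B and D were introduced in \cite{KW08}. Johnson and Wang \cite{JW17} studied spin nilHecke algebras in these types and identified them with matrix algebras, over $\Z$ in type B and over $\Q$ in type D. Their rings of spin symmetric polynomials are commutative. All of these constructions use the coordinates of a classical root system.

\subsection{The goal}

We address two questions. The first, raised in \cite{JW17}, is whether there is a spin theory for the exceptional Weyl groups. The second goes back to \cite{El13}: what is the representation-theoretic meaning of odd Schur polynomials and of their signed structure constants?

Taken literally, the first question has a negative answer: no exceptional type has a spin nilHecke algebra built on $\Pol_n$ in the manner of the classical ones (Proposition~\ref{prop:nogo}). We obtain a positive answer by regarding the variables of type A as characters of a torus, rather than as linear functions on its Lie algebra. The resulting theory is uniform in the root datum, and it answers the second question in all types.

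\subsection{The main results}

Let $X$ be a weight lattice with Weyl group $W$. Let $P$ be the ring with $\Z$-basis $\{x^\lambda\}_{\lambda\in X}$ and product $x^\lambda x^\mu=(-1)^{c(\lambda,\mu)}x^{\lambda+\mu}$, where $c$ is a \emph{spin structure} (Definition~\ref{def:spin}). This amounts to asking that the commutation signs be $W$-invariant. The results are as follows.

\begin{enumerate}
\item In every symmetrizable type there are odd Demazure operators $D_i$ on $P$ which satisfy the braid relations. They come from an action of $W$ by automorphisms of the division ring of fractions of $P$. Together with $P$ they generate a spin nilHecke algebra $\NH$ with a PBW basis. See Theorems~\ref{thm:braid} and~\ref{thm:pbw}.

\item Every highest weight crystal carries canonical signs, and $D_w(x^\lambda)$ is the signed character of a Demazure crystal. See Theorem~\ref{thm:demazure}.

\item In finite type, the invariant ring $\La\subset P$ has a basis of \emph{odd characters} $\chi_\lambda$. These obey a Weyl character formula with an ordered, noncommutative denominator, and a signed Littlewood--Richardson rule. See Theorems~\ref{thm:chars} and~\ref{thm:weyl}.

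\item In finite type, $P$ is a free right $\La$-module with a monomial basis, and $\NH\cong\Mat_{|W|}(\La)$ over $\Z$. No prime has to be inverted, even for $E_8$. See Theorem~\ref{thm:matrix}.

\item Specialize the quantum parameter to an imaginary number $z$ with $0<|z|<1$, and let the parities of the simple roots be those of their symmetrizing integers. In finite type, $\chi_\lambda$ is the signature character of the contravariant Hermitian form on the simple module $V_z(\lambda)$. The ring $\La$ is the Witt ring of Hermitian modules, and its structure constants are signatures of multiplicity spaces. See Theorems~\ref{thm:sig} and~\ref{thm:witt}.
\end{enumerate}

To our knowledge, the birational action in (1) and the interpretation (5) are new even in type A. Table~\ref{table} lists the cases of main interest; in each of them $\La$ is noncommutative.

\begin{table}[h]
\caption{Spin nilHecke algebras of type A and of exceptional type}
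\label{table}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Lattice $X$ & Odd simple roots & $\NH$\\ \hline
$A_{n-1}$ & $\Z^n$ & all & $\Mat_{n!}(\La)$\\
$G_2$ & weight lattice & all & $\Mat_{12}(\La)$\\
$F_4$ & weight lattice & short & $\Mat_{1152}(\La)$\\
$E_6$ & weight lattice & all & $\Mat_{51840}(\La)$\\
$E_7$ & lattice of $E_8$ & all & $\Mat_{2903040}(\La)$\\
$E_8$ & weight lattice & all & $\Mat_{696729600}(\La)$\\ \hline
\end{tabular}
\end{table}

\subsection{Related works}

Modulo $2$, the algebra $\NH$ is the $K$-theoretic nilHecke ring of Kostant and Kumar \cite{KK90}. The proof of (2) adds signs to Kashiwara's proof of the Demazure character formula \cite{Ka93}. The basis in (4) is Steinberg's \cite{St75}, and the triangularity argument follows Hulsurkar \cite{Hu74}.

Our action of $W$ has the shape of the Chinta--Gunnells action \cite{CG07} with the order of the residue field formally set to $-1$; see Remark~\ref{rem:CG}. That action is not multiplicative on the commutative group ring, and the metaplectic Demazure operators of \cite{CGP17} differ from ours. Quantum birational actions obtained by composing with inner automorphisms appear in \cite{Ku08}.

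Signed orthonormality of crystal bases and sign twists of the quantum parameter occur in \cite{CHW14,CFLW14} for quantum supergroups. There the Cartan entries in an odd row must be even, a condition we do not impose. Signature characters are a standard tool for real groups \cite{ALTV}.

\subsection{Future works}

The algebras constructed here are multiplicative, and the graded algebras of types B and D in \cite{JW17} are not special cases of them. Corollary~\ref{cor:hecke} extends the Hecke action of \cite{LR14} to all types, but we do not construct odd analogues of the cohomology of Springer fibers. It would also be interesting to classify the simple $\La$-modules.

\section{Spin structures and odd Demazure operators}

In this section we define the ring $P$ and study the operators attached to one simple root.

\subsection{Spin structures}

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. Let $X$ be a lattice of finite rank, with linearly independent simple roots $\alpha_i\in X$ and with coroots $\alpha_i^\vee\in X^*$ such that $\pair{\alpha_j}{i}=a_{ij}$. We fix fundamental weights $\omega_i\in X$, assumed to exist, and put $\rho=\sum_i\omega_i$. The Weyl group $W=\langle s_i\rangle$ acts faithfully on $X$. We write $X^+$ for the dominant weights, and $\mu\le\lambda$ when $\lambda-\mu$ is a sum of simple roots.

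\begin{definition}\label{def:spin}
A \emph{spin structure} consists of a bilinear map $c:X\times X\to\Z/2$ and parities $p_i\in\Z/2$ such that
\begin{equation}\label{eq:spin}
c(\alpha_i,\lambda)+c(\lambda,\alpha_i)=p_i\pair{\lambda}{i}\qquad(i\in I,\ \lambda\in X).
\end{equation}
The simple root $\alpha_i$ is \emph{odd} if $p_i=1$.
\end{definition}

Taking $\lambda=\alpha_j$ shows that $p_ia_{ij}=p_ja_{ji}$ in $\Z/2$. The first part of the next lemma shows that \eqref{eq:spin} is forced on any quantum torus with $W$-invariant commutation factors.

\begin{lem}\label{lem:exist}\leavevmode
\begin{enumerate}
\item An alternating bicharacter $\eta$ of $X$ with values in a field is $W$-invariant if and only if $\eta(\alpha_i,\lambda)=(-1)^{p_i\pair{\lambda}{i}}$ for some $p_i\in\Z/2$.
\item Suppose the $\alpha_i$ are independent in $X/2X$. Then every family $(p_i)$ with $p_ia_{ij}=p_ja_{ji}$ belongs to a spin structure.
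\end{enumerate}
\end{lem}

\begin{proof}
(1) Invariance of $\eta(\lambda,\omega_i)$ under $s_i$ gives $\eta(\alpha_i,\lambda)=\eta(\alpha_i,\omega_i)^{\pair{\lambda}{i}}$. Putting $\lambda=\alpha_i$ gives $\eta(\alpha_i,\omega_i)^2=1$. The converse follows by expanding $\eta(s_i\lambda,s_i\mu)$.

(2) Define a symmetric form $\beta$ on $X/2X$ by $\beta(\alpha_i,\lambda)=p_i\pair{\lambda}{i}$, and by $\beta=0$ on a complement to the span of the $\alpha_i$. It is well defined and alternating. Take for $c$ the strictly lower triangular part of $\beta$ in a basis of $X$.
\end{proof}

Part (2) applies to $p_i=d_i \bmod 2$, and every Cartan matrix admits a suitable lattice, for instance the one freely generated by the $\alpha_i$ and $\omega_i$. It also applies to each lattice in Table~\ref{table}. In types $G_2,F_4,E_6,E_8$ the Cartan determinant is odd, so the $\alpha_i$ form a basis of $X/2X$. The parities in the table are then the only nonzero solution of $p_ia_{ij}=p_ja_{ji}$. Thus these four weight lattices each carry exactly one noncommutative $W$-invariant quantum torus.

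From now on we fix a spin structure and set
\[
P=\bigoplus_{\lambda\in X}\Z x^\lambda,\qquad x^\lambda x^\mu=(-1)^{c(\lambda,\mu)}x^{\lambda+\mu}.
\]
Comparing leading terms shows that $P$ is a domain. It is free of finite rank over the central subring $C=\bigoplus_\lambda\Z x^{2\lambda}$. Let $\K$ be the fraction field of $C$. Then $\F=\K\otimes_CP$ is a finite-dimensional domain over $\K$, hence a division ring. When an element of $\F$ is used as an operator, it acts by left multiplication.

\subsection{Odd Demazure operators}

For $i\in I$ and $k\in\Z$ put
\[
y_i=x^{-\alpha_i},\qquad y_i^{[k]}=(-1)^{p_ik(k-1)/2}y_i^k,\qquad Y_i=y_i^{[2]}\in C .
\]
With $m=\pair{\lambda}{i}$ we have
\begin{equation}\label{eq:rules}
y_i^{[k]}y_i^{[l]}=(-1)^{p_ikl}y_i^{[k+l]},\qquad x^\lambda y_i=(-1)^{p_im}y_ix^\lambda .
\end{equation}

\begin{definition}
Define additive operators $\sigma_i$ and $D_i$ on $P$ by $\sigma_i(x^\lambda)=y_i^{[m]}x^\lambda$ and
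\begin{equation}\label{eq:D}
D_i(x^\lambda)=
\begin{cases}
\sum_{k=0}^{m}y_i^{[k]}x^\lambda,&m\ge0,\\
0,&m=-1,\\
-\sum_{k=m+1}^{-1}y_i^{[k]}x^\lambda,&m\le-2,
\end{cases}
\end{equation}
where $m=\pair{\lambda}{i}$. We call the $D_i$ the \emph{odd Demazure operators}.
\end{definition}

By \eqref{eq:rules}, $\sigma_i$ is a ring automorphism, with $\sigma_i(y_i)=(-1)^{p_i}y_i^{-1}$ and $\sigma_i^2(f)=y_ify_i^{-1}$. It preserves $C$, because
\begin{equation}\label{eq:onC}
\sigma_i(x^{2\lambda})=Y_i^{\pair{\lambda}{i}}x^{2\lambda}=\pm x^{2s_i\lambda}.
\end{equation}
Hence it extends to $\F$. Set
\[
\gamma_i=\frac{1+y_i}{1-Y_i},\qquad \bar\gamma_i=1-\gamma_i=-\frac{y_i+Y_i}{1-Y_i}.
\]
Substitution shows that $\sigma_i$ exchanges $\gamma_i$ and $\bar\gamma_i$. Define an automorphism $r_i$ of $\F$ by
\[
r_i(f)=\bar\gamma_i^{-1}\sigma_i(f)\bar\gamma_i .
\]
It agrees with $\sigma_i$ on $\K$, and it also exchanges $\gamma_i$ and $\bar\gamma_i$.

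\begin{prop}\label{prop:rankone}
We have $r_i^2=1$, and $D_i$ extends to $\F$ by
\begin{equation}\label{eq:Dr}
D_i(f)=\gamma_if+\sigma_i(f)\bar\gamma_i=\gamma_if+\bar\gamma_ir_i(f)=(1+r_i)(\gamma_if).
\end{equation}
The operator $D_i$ is a projection of $\F$ onto the $r_i$-invariants and is right linear over them. Moreover,
\begin{equation}\label{eq:leibniz}
D_i(fg)=\sigma_i(f)D_i(g)+\bigl(D_i(f)-\sigma_i(f)\bigr)g .
\end{equation}
\end{prop}

\begin{proof}
We omit the index $i$. We have
\[
\gamma\bar\gamma=-y\,\frac{(1+y)(1+(-1)^py)}{(1-Y)^2}.
\]
The fraction is central: $y$ is central if $p=0$, and the numerator is $1+Y$ if $p=1$. Therefore $r^2(f)=(\gamma\bar\gamma)^{-1}yfy^{-1}(\gamma\bar\gamma)=f$.

As a power series in $y$, we have $\gamma=\sum_{k\ge0}y^{[k]}$. By \eqref{eq:rules},
\[
\sigma(x^\lambda)\bar\gamma=-\sum_{k\ge1}y^{[m]}x^\lambda y^{[k]}=-\sum_{k\ge m+1}y^{[k]}x^\lambda .
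\]
Adding $\gamma x^\lambda$ gives \eqref{eq:D}. This proves the first equality in \eqref{eq:Dr}, and the other two follow from the definition of $r$.

The last expression in \eqref{eq:Dr} is $r$-invariant. If $r(g)=g$, then $D(fg)=D(f)g$, and in particular $D(g)=g$. Finally,
\[
D(fg)=\gamma fg+\sigma(f)\bigl(D(g)-\gamma g\bigr),\qquad \gamma f-\sigma(f)\gamma=D(f)-\sigma(f),
\]
which gives \eqref{eq:leibniz}.
\end{proof}

\begin{rem}\label{rem:CG}
If $p_i=0$ or $\pair{\lambda}{i}$ is even, then $r_i(x^\lambda)=\sigma_i(x^\lambda)$. Otherwise
\[
r_i(x^\lambda)=-\frac{(1-Y_i)+2y_i}{1+Y_i}\,\sigma_i(x^\lambda).
\]
Compare the Chinta--Gunnells action for a double cover, as written in \cite[\S2]{CGP17}, at $v=-1$.
\end{rem}

\subsection{Type A}\label{sec:typeA}

Let $X=\Z^n$ with basis $\mathbf e_a$ and $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$. Take all $p_i=1$, and let $c(\mathbf e_a,\mathbf e_b)=1$ exactly when $a>b$. Then $P$ is $\Pol_n$ with the variables $x_a=x^{\mathbf e_a}$ inverted, and $y_i=-x_{i+1}x_i^{-1}$.

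Put $\partial_i=x_{i+1}^{-1}(1-D_i)$. By \eqref{eq:D}, $\partial_i(x_a)$ is $1$ for $a=i,i+1$ and $0$ otherwise. By \eqref{eq:leibniz},
\[
\partial_i(fg)=\partial_i(f)g+\bigl(x_{i+1}^{-1}\sigma_i(f)x_{i+1}\bigr)\partial_i(g),
\]
and the automorphism in parentheses sends $x_a$ to $-x_{s_i(a)}$. So the $\partial_i$ are the odd Demazure operators of \cite{EKL14}. In particular, a skew polynomial is odd symmetric if and only if it is fixed by all the $r_i$.

\section{Signed crystals and spin nilHecke algebras}

In this section we put signs on crystals and use them to prove the braid relations for the $D_i$ and the $r_i$.

\subsection{Signed crystals}

We follow the conventions of \cite{Ka91,Ka93}. In a tensor product of crystals, there are two cases for the action of $\tf_i$ on $b\otimes b'$:
\begin{itemize}
\item if $\varphi_i(b)>\varepsilon_i(b')$, it acts on $b$, and $\varepsilon_i(b\otimes b')=\varepsilon_i(b)$;
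\item otherwise it acts on $b'$, and $\varepsilon_i(b\otimes b')=\varepsilon_i(b')-\pair{\wt b}{i}$.
\end{itemize}
The elementary crystal $B_i=\{b_i(k)\}_{k\in\Z}$ has $\wt b_i(k)=k\alpha_i$, $\varepsilon_i(b_i(k))=-k$ and $\tf_ib_i(k)=b_i(k-1)$. For $j\ne i$ it has $\varepsilon_j=-\infty$ and $\tf_j=0$. We use three results of Kashiwara.

\begin{enumerate}
\item[(K1)] \cite[\S2.2]{Ka93} Fix a sequence $i_1,i_2,\dots$ containing each index infinitely often. For each $N$ there is a strict embedding $B(\infty)\to B(\infty)\otimes B_{i_N}\otimes\dots\otimes B_{i_1}$. For $N$ large, it sends a given $b$ to $u_\infty\otimes b_{i_N}(-k_N)\otimes\dots\otimes b_{i_1}(-k_1)$, where the $k_j$ are independent of $N$ and almost all zero.

\item[(K2)] \cite{Ka91} For $\lambda\in X^+$ there is an injection $B(\lambda)\to B(\infty)$, $b\mapsto\bar b$, sending $u_\lambda$ to $u_\infty$. It preserves each $\varepsilon_i$ and commutes with $\tf_i$ on the elements not killed by $\tf_i$.

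\item[(K3)] \cite[\S3]{Ka93} There are finite subsets $B_w(\lambda)\subset B(\lambda)$, for $w\in W$, with $B_1(\lambda)=\{u_\lambda\}$. Each $i$-string meets $B_w(\lambda)$ in the empty set, in its top element, or in the whole string. If $s_iw>w$, then $B_{s_iw}(\lambda)$ is the union of the $i$-strings meeting $B_w(\lambda)$. In finite type, $B_{w_0}(\lambda)=B(\lambda)$ for the longest element $w_0$.
\end{enumerate}

\begin{definition}
A \emph{signing} of a crystal is a map $b\mapsto[b]=\sgn(b)x^{\wt b}\in P$, with $\sgn(b)=\pm1$, such that
\begin{equation}\label{eq:signing}
[\tf_ib]=(-1)^{p_i\varepsilon_i(b)}\,y_i\,[b]\qquad\text{whenever }\tf_ib\ne0 .
\end{equation}
\end{definition}

\begin{prop}\label{prop:signs}\leavevmode
\begin{enumerate}
\item If $B$ and $B'$ are signed, then $[b\otimes b']=[b][b']$ is a signing of $B\otimes B'$.
\item For $\lambda\in X^+$, the crystal $B(\lambda)$ has a unique signing with $[u_\lambda]=x^\lambda$.
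\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\tf_i$ acts on $b$, then \eqref{eq:signing} is immediate. If it acts on $b'$, then \eqref{eq:rules} gives
\[
[b][\tf_ib']=(-1)^{p_i(\varepsilon_i(b')-\pair{\wt b}{i})}y_i[b][b']=(-1)^{p_i\varepsilon_i(b\otimes b')}y_i[b][b'] .
\]

(2) Uniqueness holds because $u_\lambda$ generates $B(\lambda)$. By \eqref{eq:rules}, $[b_i(-k)]=y_i^{[k]}$ is a signing of $B_i$. For $b\in B(\infty)$ define, in the notation of (K1),
\[
[b]=\cdots y_{i_3}^{[k_3]}y_{i_2}^{[k_2]}y_{i_1}^{[k_1]} .
\]
Choose $N$ large enough for both $b$ and $\tf_ib$, and write the image of $b$ as $u_\infty\otimes b'$. Then $\tf_i$ acts on $b'$, so $\varepsilon_i(b)=\varepsilon_i(b')$. Thus \eqref{eq:signing} for $b$ follows from (1), applied to $B_{i_N}\otimes\dots\otimes B_{i_1}$. By (K2), $b\mapsto[\bar b]x^\lambda$ is then a signing of $B(\lambda)$.
\end{proof}

\begin{thm}[Odd Demazure character formula]\label{thm:demazure}
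For $\lambda\in X^+$ and every reduced expression $w=s_{i_1}\cdots s_{i_l}$,
\[
D_{i_1}\cdots D_{i_l}(x^\lambda)=\sum_{b\in B_w(\lambda)}[b].
\]
\end{thm}

\begin{proof}
Let $S$ be an $i$-string with top element $b$, and let $[S]$ be the sum of the $[b']$ over $b'\in S$. By \eqref{eq:signing}, $[\tf_i^kb]=y_i^{[k]}[b]$ for $0\le k\le\pair{\wt b}{i}$. Hence $D_i[b]=[S]$, and $D_i[S]=[S]$ because $D_i^2=D_i$. The formula now follows from (K3) by induction on $l$.
\end{proof}

\subsection{The braid relations}

We use Dedekind's independence of characters in the following form. Suppose that $\phi_1,\dots,\phi_k:\F\to\F$ are semilinear with respect to distinct automorphisms $\tau_1,\dots,\tau_k$ of $\K$. If $\sum_j\phi_j$ vanishes on $P$, then every $\phi_j$ is zero. Indeed, $\sum_j\tau_j(g)\phi_j(f)=0$ for all $g\in C$ and $f\in P$.

\begin{thm}\label{thm:braid}
The operators $D_i$ satisfy the braid relations of $W$. The assignment $s_i\mapsto r_i$ defines an action of $W$ on $\F$ by ring automorphisms, and this action is faithful on $\K$.
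\end{thm}

\begin{proof}
Let $s_is_j$ have finite order $l$. By \eqref{eq:onC}, $r_i$ and $r_j$ generate a finite group of automorphisms of $\K$. Let $\K_0$ be its fixed field. Then $D_i$ and $D_j$ are $\K_0$-linear.

We claim that the $x^\lambda$ with $\lambda\in X^+$ span $\F$ over $\K_0$. The span of the $x^{2\lambda}$, $\lambda\in X^+$, is a subring of $\K$ of finite dimension over $\K_0$, so it is a field. Every weight is a difference of dominant weights, so this field is $\K$. Since every class in $X/2X$ contains a dominant weight, the claim follows.

By Theorem~\ref{thm:demazure}, the products $D_iD_jD_i\cdots$ and $D_jD_iD_j\cdots$, with $l$ factors each, agree on these monomials. Hence they agree on $\F$.

Now expand both products using $D_i=\gamma_i+\bar\gamma_ir_i$. The terms of length $l$ are $f\,r_ir_jr_i\cdots$ and $f'\,r_jr_ir_j\cdots$ with $f,f'\in\F^\times$. By \eqref{eq:onC}, their restrictions to $\K$ involve the longest element of $\langle s_i,s_j\rangle$, whereas all other terms involve shorter elements. By Dedekind's lemma the two top terms are equal. Evaluating at $1$ gives $f=f'$, so $r_i$ and $r_j$ satisfy the braid relation. Together with $r_i^2=1$, this gives the action. It is faithful on $\K$ by \eqref{eq:onC}.
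\end{proof}

We write $w(f)$ for this action. We put $D_w=D_{i_1}\cdots D_{i_l}$ for any reduced expression of $w$.

\subsection{Spin nilHecke algebras}

\begin{definition}
The \emph{spin nilHecke algebra} $\NH$ is the ring generated by $P$ and symbols $D_i$, subject to $D_i^2=D_i$, the braid relations, and
\[
D_i\,f=\sigma_i(f)\,D_i+\bigl(D_i(f)-\sigma_i(f)\bigr)\qquad(f\in P).
\]
\end{definition}

\begin{thm}\label{thm:pbw}
The ring $\NH$ acts faithfully on $P$, and $\{x^\lambda D_w\}_{\lambda\in X,\,w\in W}$ is a $\Z$-basis of $\NH$.
\end{thm}

\begin{proof}
The action exists by Proposition~\ref{prop:rankone} and Theorem~\ref{thm:braid}. The defining relations show that the listed elements span. As an operator on $\F$, we have $D_w=f_ww+\sum_{u<w}f_{u,w}u$, with coefficients in $\F$ and $f_w\neq0$. By Dedekind's lemma, the $D_w$ are left linearly independent over $P$ as operators on $P$.
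\end{proof}

By \S\ref{sec:typeA}, in type A this is the odd nilHecke algebra with the $x_a$ inverted.

\begin{cor}\label{cor:hecke}
Put $t_i=(-1)^{p_i}$. The operators
\[
T_i=t_i+\frac{1-t_iY_i}{1-Y_i}\,(r_i-1)
\]
preserve $P$, and satisfy $(T_i-t_i)(T_i+1)=0$ and the braid relations. An element $f\in P$ is $W$-invariant if and only if $T_if=t_if$ for all $i$.
\end{cor}

\begin{proof}
If $p_i=0$, then $T_i=\sigma_i$. If $p_i=1$, then $T_i=-1-(1+y_i^{-1})(D_i-1)$ by \eqref{eq:Dr}. So $T_i$ preserves $P$.

By \eqref{eq:onC}, $r_i(Y_j)=Y_jY_i^{-a_{ij}}$. Hence the $Y_j$ generate a $W$-equivariant copy of the group ring of the root lattice, and the $T_i$ are the usual Demazure--Lusztig elements in the skew group ring of its fraction field. Also $t_i=t_j$ whenever $a_{ij}=a_{ji}=-1$. These elements satisfy the Hecke relations \cite[\S3]{Lu89}. The last assertion is clear from the formula for $T_i$.
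\end{proof}

In type A we get $-T_i=1+(x_i-x_{i+1})\partial_i$, the operator of \cite{LR14}.

\section{The rings of odd characters}

In this section and the next, $W$ is finite. We describe the ring of invariants
\[
\La=P\cap\F^W=\{f\in P\mid D_if=f\text{ for all }i\}.
\]

\subsection{Odd characters}

Since $D_iD_{w_0}=D_{w_0}=D_{w_0}D_i$, the operator $D_{w_0}$ is a right $\La$-linear projection of $P$ onto $\La$. For $\lambda\in X^+$, the \emph{odd character} of highest weight $\lambda$ is
\[
\chi_\lambda=D_{w_0}(x^\lambda)=\sum_{b\in B(\lambda)}[b].
\]

\begin{thm}\label{thm:chars}\leavevmode
\begin{enumerate}
\item The $\chi_\lambda$, $\lambda\in X^+$, form a $\Z$-basis of $\La$.
\item For any ordering of $I$, so do the products $\bigl(\prod_{i}\chi_{\omega_i}^{k_i}\bigr)x^\nu$, where $k_i\ge0$ and $\nu\in X^W$.
\item The ring $\La$ is commutative if and only if $P$ is.
\item For $\lambda,\mu\in X^+$ we have
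\[
\chi_\lambda\chi_\mu=\sum_b(-1)^{c(\lambda,\wt b)}\sgn(b)\,\chi_{\lambda+\wt b},
\]
where $b$ runs over the elements of $B(\mu)$ with $\varepsilon_i(b)\le\pair{\lambda}{i}$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\chi_\lambda=x^\lambda+(\text{lower terms})$, so the $\chi_\lambda$ are independent. Let $\mu$ be a maximal weight occurring in a nonzero $f\in\La$, and suppose that $\pair{\mu}{i}<0$. The part $f'$ of $f$ supported on $\mu+\Z\alpha_i$ is fixed by $D_i$, and all its weights pair negatively with $\alpha_i^\vee$. By \eqref{eq:D}, $D_i$ sends each of its terms to a sum of strictly higher terms. So the lowest term of $f'$ does not occur in $D_if'$, a contradiction.

Hence $\mu$ is dominant. Subtract a multiple of $\chi_\mu$ and repeat. Only finitely many dominant weights lie below a given weight, so the process ends. This proves (1).

Parts (2) and (3) follow by comparing highest terms, since $\chi_\nu=x^\nu$ for $\nu\in X^W$.

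For (4), the highest weight elements of $B(\lambda)\otimes B(\mu)$ are the $u_\lambda\otimes b$ with $b$ as stated. By Proposition~\ref{prop:signs}, the signed character of the component through $u_\lambda\otimes b$ is $\pm\chi_{\lambda+\wt b}$. The sign is that of $x^\lambda[b]$.
\end{proof}

\begin{example}
In type $G_2$, with $\alpha_1$ short, we have $y_1y_2=-y_2y_1$. The crystal $B(\omega_1)$ is a chain with labels $1,2,1,1,2,1$, and \eqref{eq:signing} gives
\[
\chi_{\omega_1}=\bigl(1+y_1-y_1y_2-y_1^2y_2+y_1^3y_2-y_1^3y_2^2-y_1^4y_2^2\bigr)x^{\omega_1}.
\]
\end{example}

\begin{example}\label{ex:schur}
In type A, the signing of the vector crystal is $[a]=(-1)^{a-1}x_a$. For a partition $\lambda$, embed $B(\lambda)$ in a tensor power of this crystal by reading the rows of a tableau from right to left, starting at the top \cite[Chapter~7]{HK02}. By Proposition~\ref{prop:signs}, $\pm\chi_\lambda$ is the sum over semistandard tableaux of the product of the $[a]$ along this reading.

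Therefore the anti-automorphism of $P$ fixing each $x_a$ sends $\chi_\lambda$, up to sign, to the plactic odd Schur polynomial of \cite{El13}. By the comparison theorem of that paper, this is the odd Schur polynomial of \cite{EK12,EKL14}.
\end{example}

\subsection{The odd Weyl character formula}

Choose a reduced expression $w_0=s_{j_1}\cdots s_{j_N}$, and put
\[
z_k=\sigma_{j_1}^{-1}\cdots\sigma_{j_{k-1}}^{-1}(y_{j_k}),\qquad
\Gamma=\frac{1+z_1}{1-(-1)^{p_{j_1}}z_1^2}\cdots\frac{1+z_N}{1-(-1)^{p_{j_N}}z_N^2}.
\]
Here $z_k=\pm x^{-\beta_k}$, where the $\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ run over the positive roots.

\begin{thm}\label{thm:weyl}
The element $\Gamma$ does not depend on the reduced expression, and
\[
\chi_\lambda=\sum_{w\in W}w\bigl(\Gamma x^\lambda\bigr)\qquad(\lambda\in X^+).
\]
\end{thm}

\begin{proof}
By \eqref{eq:Dr} and Dedekind's lemma, $D_{w_0}=\sum_ww\circ g_w$ for unique $g_w\in\F$. Since $r_iD_{w_0}=D_{w_0}$, all the $g_w$ are equal. It remains to show that $g_{w_0}=\Gamma$.

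The top term of $D_{w_0}=D_{j_N}\cdots D_{j_1}$ is the composite $r_{j_N}\gamma_{j_N}\cdots r_{j_1}\gamma_{j_1}$. So $g_{w_0}=\Gamma_N$, where
\[
\Gamma_0=1,\qquad \Gamma_k=r_{j_1}\cdots r_{j_{k-1}}(\gamma_{j_k})\cdot\Gamma_{k-1}.
\]
Since $r_i=r_i^{-1}$, we have $r_i(f)\gamma_i=\gamma_i\sigma_i^{-1}(f)$. By induction on $k$, this gives
\[
r_{j_1}\cdots r_{j_k}(f)\cdot\Gamma_k=\Gamma_k\cdot\sigma_{j_1}^{-1}\cdots\sigma_{j_k}^{-1}(f)\qquad(f\in\F).
\]
Hence $\Gamma_k=\Gamma_{k-1}\cdot\sigma_{j_1}^{-1}\cdots\sigma_{j_{k-1}}^{-1}(\gamma_{j_k})$, and so $\Gamma_N=\Gamma$.
\end{proof}

\section{Spin nilHecke algebras as matrix algebras}

In this section we show that $\NH$ is the full endomorphism ring of the right $\La$-module $P$. Reduction modulo $2$ would not rule out odd denominators, so we exhibit a triangular pairing matrix with diagonal entries $\pm1$.

\subsection{A straightening lemma}

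Let $\mu^+$ denote the dominant conjugate of $\mu$, and let $\hgt(\mu)=\sum_{\beta>0}\langle\mu,\beta^\vee\rangle$. The function $\hgt$ is positive on simple roots and nonnegative on $X^+$. A dominant weight has height zero only if it is $W$-invariant. Put
\[
A(\mu)=D_{w_0}(x^{\mu-\rho}).
\]

\begin{lem}\label{lem:straight}
For $\mu\in X$, the element $A(\mu)$ is a $\Z$-combination of the $\chi_\nu$ with $\nu+\rho\le\mu^+$. Moreover, $A(w\rho)=\pm1$ for all $w\in W$.
\end{lem}

\begin{proof}
We use induction on $\mu^+$ and, for fixed $\mu^+$, descending induction on $\hgt\mu$. If $\mu$ is dominant and regular, then $A(\mu)=\chi_{\mu-\rho}$. If $\pair{\mu}{i}=0$ for some $i$, then $A(\mu)=0$, because $D_{w_0}=D_{w_0}D_i$.

Suppose that $\pair{\mu}{i}=-m<0$. The same identity and \eqref{eq:D} give
\begin{equation}\label{eq:straight}
A(\mu)=\pm A(s_i\mu)+\sum_{0<k<m}\pm A(\mu+k\alpha_i).
\end{equation}
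For $0<k<m$, the weight $\mu+k\alpha_i$ lies in the interior of the segment from $\mu$ to $s_i\mu$. Hence $(\mu+k\alpha_i)^+<\mu^+$, and the first assertion follows.

If $\mu^+=\rho$, the sum in \eqref{eq:straight} vanishes, since no dominant weight $\nu$ satisfies $\nu<0$. Thus $A(w\rho)=\pm A(\rho)=\pm1$.
\end{proof}

\subsection{The matrix algebra identification}

For $v\in W$ put
\[
J(v)=\{i\mid s_iv<v\},\qquad \xi_v=\sum_{i\in J(v)}\omega_i,\qquad
\lambda_v=v^{-1}\xi_v,\qquad \mu_v=v^{-1}(\rho-\xi_v).
\]
Define $\phi_u=D_{w_0}x^{\mu_u-\rho}\in\NH$, and let
\[
G_{uv}=\phi_u(x^{\lambda_v})=\pm A(\mu_u+\lambda_v)\in\La .
\]

\begin{lem}\label{lem:triangular}
For a suitable total order on $W$, the matrix $G$ is triangular with diagonal entries $\pm1$.
\end{lem}

\begin{proof}
We have $\mu_v+\lambda_v=v^{-1}\rho$, so $G_{vv}=\pm1$ by Lemma~\ref{lem:straight}. Suppose that $G_{uv}\ne0$, and choose $w$ making $w(\mu_u+\lambda_v)$ dominant. By the same lemma there is $\nu\in X^+$ with
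\begin{equation}\label{eq:chain}
\nu+\rho\le w\mu_u+w\lambda_v\le(\rho-\xi_u)+\xi_v .
\end{equation}
Hence $\hgt\xi_u\le\hgt\xi_v$.

Suppose these heights are equal. Then $\hgt\nu=0$, and both inequalities in \eqref{eq:chain} are equalities. So $\xi_v-\xi_u=\nu$ is $W$-invariant, which gives $J(u)=J(v)=:J$. Also $w\mu_u=\rho-\xi_u$ and $w\lambda_v=\xi_v$. The stabilizers of these two dominant weights are the parabolic subgroups $W_J$ and $W_{I\setminus J}$. Therefore
\[
w\in W_Ju\cap W_{I\setminus J}v .
\]
By the definition of $J$, the element $u$ is the longest in the first coset and $v$ is the shortest in the second. Thus $\ell(v)\le\ell(w)\le\ell(u)$, and $\ell(u)=\ell(v)$ forces $u=w=v$.

It therefore suffices to refine the lexicographic order of the pairs $(\hgt\xi_v,-\ell(v))$.
\end{proof}

\begin{thm}\label{thm:matrix}
The right $\La$-module $P$ is free with basis $\{x^{\lambda_v}\}_{v\in W}$, and there are ring isomorphisms
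\[
\NH\xrightarrow{\ \cong\ }\End_{\La}(P)\cong\Mat_{|W|}(\La).
\]
\end{thm}

\begin{proof}
The group $W$ acts semilinearly on the $\K$-vector space $\F$, and faithfully on $\K$. By Galois descent, $\F=\K\otimes_{\K^W}\F^W$. So $\F$ has right dimension $|W|$ over the division ring $\F^W$.

The $\phi_u$ are right $\F^W$-linear, and $G$ is invertible over $\La$ by Lemma~\ref{lem:triangular}. Hence the $x^{\lambda_v}$ are independent over $\F^W$, and so form a basis of $\F$. The coordinate functions for this basis are
\[
\psi_v=\sum_u(G^{-1})_{vu}\,\phi_u .
\]
They belong to $\NH$ and map $P$ into $\La$. Thus the $x^{\lambda_v}$ form a basis of $P$ over $\La$.

The map $\NH\to\End_{\La}(P)$ is injective by Theorem~\ref{thm:pbw}. Any endomorphism $\phi$ equals $\sum_v\phi(x^{\lambda_v})\,\psi_v$, which belongs to $\NH$. So the map is also surjective.
\end{proof}

\section{Odd characters as signatures}

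In this section we assume that $p_i=d_i\bmod2$. We show that the signs of Section~3 are the signs of a Hermitian form. The group $W$ may be infinite in \S\S6.1--6.2.

\subsection{Hermitian modules}

We consider $X$-graded modules $M=\bigoplus_\mu M_\mu$ over the quantum group with parameter $q$. Put $q_i=q^{d_i}$. On $M_\mu$, with $n=\pair{\mu}{i}$, we have
\[
K_i=q_i^{n},\qquad [E_i,F_j]=\delta_{ij}[n]_i,\qquad\text{where }[n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}} .
\]
The coproduct is $E_i\mapsto E_i\otimes K_i^{-1}+1\otimes E_i$ and $F_i\mapsto F_i\otimes1+K_i\otimes F_i$.

Let $V(\lambda)$ be the simple module of highest weight $\lambda\in X^+$ over $\Q(q)$. We recall the following from \cite{Ka91,Ka93}. There is a symmetric bilinear form on $V(\lambda)$, with orthogonal weight spaces and $(u_\lambda,u_\lambda)=1$, such that
\[
(F_im,m')=q_i^{\pair{\mu}{i}-1}(m,E_im')\qquad(m\in V(\lambda)_\mu).
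\]
The global basis $\{G(b)\}_{b\in B(\lambda)}$ is a basis of the divided power $\Z[q^{\pm1}]$-form of $V(\lambda)$. It is also a basis of the crystal lattice $\mathcal L$, and $(G(b),G(b'))\in\delta_{bb'}+q\Z[q]$. The $G(b)$ with $b\in B_w(\lambda)$ span the Demazure module of $w$.

Let $z$ be purely imaginary with $0<|z|<1$, and put $z_i=z^{d_i}$. Specializing the integral form at $q=z$ gives a complex module $V_z(\lambda)$, with Demazure submodules $V_{z,w}(\lambda)$.

\begin{definition}
A Hermitian form $h$ on a module $M$ at $q=z$, antilinear in the first variable, is \emph{contravariant} if the weight spaces are orthogonal and
\begin{equation}\label{eq:contra}
h(F_im,m')=(-1)^{c(\alpha_i,\mu)}z_i^{\pair{\mu}{i}-1}h(m,E_im')\qquad(m\in M_\mu).
\end{equation}
The \emph{signature character} of a finite-dimensional graded subspace $N\subset M$ is
\[
\sch(N)=\sum_\mu\operatorname{sign}(h|_{N_\mu})\,x^\mu\in P,
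\]
where $\operatorname{sign}$ is the number of positive eigenvalues minus the number of negative ones. A \emph{Hermitian module} is a finite-dimensional module with a nondegenerate contravariant form.
\end{definition}

\subsection{Signature characters}

Write $f\mapsto f^*$ for the automorphism $q\mapsto-q$ of $\Q(q)$. Then $[n]_i^*=(-1)^{p_i(n-1)}[n]_i$.

\begin{lem}\label{lem:theta}
There is a $*$-semilinear bijection $\theta$ of $V(\lambda)$ which fixes $u_\lambda$, preserves weights, and satisfies
\[
\theta F_im=(-1)^{c(\alpha_i,\mu)}F_i\theta m,\qquad
\theta E_im=(-1)^{c(\mu+\alpha_i,\alpha_i)+p_i}E_i\theta m\qquad(m\in V(\lambda)_\mu).
\]
It preserves the integral form and $\mathcal L$, and it acts on $\mathcal L/q\mathcal L$ by $b\mapsto\sgn(b)b$.
\end{lem}

\begin{proof}
On $V(\lambda)_\mu$ put $F_i'=(-1)^{c(\alpha_i,\mu)}F_i$ and $E_i'=(-1)^{c(\mu+\alpha_i,\alpha_i)+p_i}E_i$. The signs in $E_i'F_j'$ and $F_j'E_i'$ agree, by bilinearity of $c$. For $i=j$ the common sign is $(-1)^{p_i(n-1)}$ by \eqref{eq:spin}, where $n=\pair{\mu}{i}$. Thus
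\[
[E_i',F_j']=\delta_{ij}[n]_i^* .
\]
The new operators have the same graded submodules as the old ones. A simple graded highest weight module is determined by its highest weight and the commutators $[E_i,F_j]$. So $\theta$ exists. It commutes with divided powers up to sign, and hence preserves the integral form.

Write $m\in V(\lambda)_\mu$ as $\sum_km_k$ with $m_k\in F_i^{(k)}\ker E_i$. The map $\theta$ respects this decomposition, and $\tf_im_k=[k+1]_i^{-1}F_im_k$. Therefore
\begin{equation}\label{eq:thetaf}
\theta\tf_im_k=(-1)^{p_ik+c(\alpha_i,\mu)}\tf_i\theta m_k .
\end{equation}
If $m\in\mathcal L$, then all $m_k\in\mathcal L$. If moreover $m$ lifts $b\in B(\lambda)$, then $m_k\in q\mathcal L$ for $k\ne\varepsilon_i(b)$. The lattice $\mathcal L$ is generated from $u_\lambda$ by the $\tf_i$, so induction on $\lambda-\mu$ shows that $\theta\mathcal L\subset\mathcal L$.

Modulo $q\mathcal L$, equation \eqref{eq:thetaf} becomes
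\[
\theta\tf_ib=(-1)^{p_i\varepsilon_i(b)+c(\alpha_i,\wt b)}\tf_i\theta b .
\]
By \eqref{eq:signing}, the sign here is $\sgn(\tf_ib)/\sgn(b)$. The last assertion follows by induction.
\end{proof}

\begin{thm}\label{thm:sig}
The module $V_z(\lambda)$ has a unique contravariant form $h_\lambda$ with $h_\lambda(u_\lambda,u_\lambda)=1$.
\begin{enumerate}
\item Let $w\in W$. For all sufficiently small $|z|$, the form is nondegenerate on $V_{z,w}(\lambda)$, and $\sch V_{z,w}(\lambda)=D_w(x^\lambda)$.
\item If $W$ is finite, then for every imaginary $z$ with $0<|z|<1$ the form is nondegenerate, and $\sch V_z(\lambda)=\chi_\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Uniqueness follows from \eqref{eq:contra} by induction on the weight. For existence, put $h(m,m')=(\theta m,m')$ on $V(\lambda)$. By Lemma~\ref{lem:theta}, $h$ satisfies \eqref{eq:contra} with $q$ in place of $z$.

The form $h^\dagger(m,m')=h(m',m)^*$ satisfies the same identity. Indeed, let $m$ and $m'$ have weights $\mu$ and $\mu-\alpha_i$, and let $n=\pair{\mu}{i}$. Then
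\[
h^\dagger(F_im,m')=\bigl(q_i^{n-1}(m,E_i\theta m')\bigr)^*
=(-1)^{p_i(n-1)+c(\mu,\alpha_i)+p_i}\,q_i^{n-1}\,h^\dagger(m,E_im'),
\]
and the sign equals $(-1)^{c(\alpha_i,\mu)}$ by \eqref{eq:spin}. The two forms agree on $u_\lambda$, so $h^\dagger=h$.

Let $H(q)$ be the Gram matrix of $h$ in the global basis. By Lemma~\ref{lem:theta} and the identity $h^\dagger=h$,
\[
H(q)\text{ has entries in }\Z[q],\qquad H(0)=\operatorname{diag}(\sgn b),\qquad H(-q)^{t}=H(q).
\]
Since $\bar z=-z$, the matrix $H(z)$ is Hermitian. It defines the required form $h_\lambda$.

Part (1) follows from Theorem~\ref{thm:demazure}, by continuity at $z=0$ of the finite submatrix indexed by $B_w(\lambda)$.

For (2), note that $z$ is not a root of unity, so $V_z(\lambda)$ is simple \cite{APW91}. The radical of $h_\lambda$ is a proper submodule, hence zero. Thus $H(z)$ is invertible on the whole imaginary interval $|z|<1$, including $z=0$. The signature of each weight block is therefore constant on this interval, and equals its value at $0$.
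\end{proof}

\subsection{The Witt ring}

Assume now that $W$ is finite.

\begin{lem}\label{lem:tensor}
If $M$ and $N$ are Hermitian modules, then so is $M\otimes N$, with the form
\[
h(m\otimes n,m'\otimes n')=(-1)^{c(\mu,\nu)}h(m,m')h(n,n')\qquad(m\in M_\mu,\ n\in N_\nu).
\]
This product is associative, and $\sch(M\otimes N)=\sch(M)\sch(N)$.
\end{lem}

\begin{proof}
Only \eqref{eq:contra} needs checking. Put $a=\pair{\mu}{i}$ and $a'=\pair{\nu}{i}$.

Suppose first that $m'$ and $n'$ have weights $\mu-\alpha_i$ and $\nu$. Then the two sides of \eqref{eq:contra} are $h(m,E_im')h(n,n')$ multiplied by
\[
(-1)^{c(\mu-\alpha_i,\nu)+c(\alpha_i,\mu)}z_i^{a-1}
\quad\text{and}\quad
(-1)^{c(\alpha_i,\mu+\nu)+c(\mu,\nu)}z_i^{a+a'-1}z_i^{-a'},
\]
respectively. These agree by bilinearity.

Suppose next that the weights are $\mu$ and $\nu-\alpha_i$. Then the two sides are $h(m,m')h(n,E_in')$ multiplied by
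\[
\bar z_i^{\,a}\,(-1)^{c(\mu,\nu-\alpha_i)+c(\alpha_i,\nu)}z_i^{a'-1}
\quad\text{and}\quad
(-1)^{c(\alpha_i,\mu+\nu)+c(\mu,\nu)}z_i^{a+a'-1}.
\]
These agree by \eqref{eq:spin}, because $\bar z_i=(-1)^{p_i}z_i$. For all other weights both sides vanish.
\end{proof}

The \emph{Witt ring} $\mathcal W_z$ is the Grothendieck ring of Hermitian modules under orthogonal sum and tensor product, modulo the relations $[M,h]+[M,-h]=0$.

\begin{thm}\label{thm:witt}
The signature character is a ring isomorphism
\[
\sch:\mathcal W_z\xrightarrow{\ \cong\ }\La,
\]
which sends $[V_z(\lambda),h_\lambda]$ to $\chi_\lambda$. The coefficient of $\chi_\nu$ in $\chi_\lambda\chi_\mu$ is the signature of the form on the space of highest weight vectors of weight $\nu$ in $V_z(\lambda)\otimes V_z(\mu)$.
\end{thm}

\begin{proof}
Let $M$ be a Hermitian module, and let $M^{\mathrm{hw}}_\nu$ be its space of highest weight vectors of weight $\nu$. By \eqref{eq:contra}, this space is the orthogonal complement of $\sum_iF_iM_{\nu+\alpha_i}$ in $M_\nu$. Since $z$ is not a root of unity, $M$ is a direct sum of modules $V_z(\lambda)$ \cite{APW91}. So $M_\nu$ is the direct sum of these two subspaces, and $h$ is nondegenerate on $M^{\mathrm{hw}}_\nu$.

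Choose orthogonal bases of all the $M^{\mathrm{hw}}_\nu$, with norms $\pm1$. By \eqref{eq:contra}, distinct basis vectors generate orthogonal submodules. Thus $M$ is an orthogonal sum of Hermitian modules $(V_z(\nu),\pm h_\nu)$, and Theorem~\ref{thm:sig} gives
\[
\sch(M)=\sum_\nu\operatorname{sign}\bigl(h|_{M^{\mathrm{hw}}_\nu}\bigr)\chi_\nu .
\]
The classes $[V_z(\nu),h_\nu]$ therefore span $\mathcal W_z$. By Theorem~\ref{thm:chars} they map to a basis of $\La$, and $\sch$ is multiplicative by Lemma~\ref{lem:tensor}. The last assertion is the displayed formula for $M=V_z(\lambda)\otimes V_z(\mu)$.
\end{proof}

Combining this with Example~\ref{ex:schur} gives the meaning of the signed counts in type A.

\begin{cor}
Up to sign, the coefficients of the odd Schur polynomials are signatures of weight spaces of simple $U_z(\mathfrak{gl}_n)$-modules. Up to sign, the odd Littlewood--Richardson coefficients of \cite{El13} are signatures of tensor product multiplicity spaces.
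\end{cor}

\appendix

\section{Skew polynomials do not suffice in exceptional types}

In this appendix we explain why the graded construction of the classical types has to be abandoned. Let $V=\bigoplus_a\Z x_a$ be the group of linear forms in $\Pol_n$, and let $\mathfrak h$ be a $W$-lattice of rank $n$. Consider a ring containing $\Pol_n$ and elements $\partial_i$, $i\in I$, with the following properties.
\begin{enumerate}
\item[(a)] For each $i$, the elements $1$ and $\partial_i$ are left linearly independent over $\Pol_n$.
\item[(b)] There are endomorphisms $\tau_i$ of $V$ such that $\partial_ix-\tau_i(x)\partial_i\in\Z$ for all $x\in V$.
\item[(c)] Some isomorphism $V/2V\cong\mathfrak h/2\mathfrak h$ identifies $\tau_i$ with $s_i$ for all $i$.
\end{enumerate}
Condition (c) says that the relations (b) have the usual nilHecke form modulo $2$. The spin nilHecke algebras of types A, B and D in \cite{EKL14,JW17} have these properties, with $\mathfrak h=\Z^n$.

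\begin{prop}\label{prop:nogo}
Let $W$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and let $\mathfrak h$ be any $W$-stable lattice of full rank in its reflection representation. Then no ring satisfies \textup{(a)--(c)}.
\end{prop}

\begin{proof}
For $a\ne b$, take the coefficient of $\partial_i$ in $\partial_i(x_ax_b+x_bx_a)=0$. This shows that $\tau_i(x_a)$ and $\tau_i(x_b)$ anticommute. The anticommutator of $\sum_ku_kx_k$ and $\sum_ku_k'x_k$ is $2\sum_ku_ku_k'x_k^2$. So the $n$ vectors $\tau_i(x_a)$ have disjoint supports. By (c), $\tau_i$ is invertible modulo $2$, and hence reduces to a permutation matrix. The image of $W$ in $GL(\mathfrak h/2\mathfrak h)$ therefore has order at most $n!$.

By Minkowski's lemma, an integer matrix of finite order that is congruent to $1$ modulo $2$ has square $1$. The kernel of $W\to GL(\mathfrak h/2\mathfrak h)$ is thus simultaneously diagonalizable, and has order at most $2^n$. Hence $|W|\le2^nn!$.

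In the five types, $2^nn!$ equals $8$, $384$, $46080$, $645120$ and $10321920$, respectively. Each of these is smaller than the order of $W$, which is the matrix size in Table~\ref{table}.
\end{proof}

\end{document}
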